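\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sy}[2]{\langle\,#1\mid #2\,\rangle}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Attractor flow trees, chronology\\ and cosmic censorship}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the existence statement of the split attractor flow conjecture, regularity and causality included, for any number of black holes with regular attractors. The proof applies to every $N=2,d=4$ supergravity with vector multiplets whose scalar manifold is complete and has a bounded tensor $C_{ijk}$. Away from walls of marginal stability, a total charge is carried by a BPS solution free of naked singularities and closed timelike curves if and only if it is the charge of an attractor flow tree. The same holds for prescribed constituents, up to the fusion of scaling subsets. We also prove that neither pathology can appear under a continuous deformation of the solution, and that chronology implies global hyperbolicity. The main tool is a lower bound on the metric function by that of the Majumdar--Papapetrou solution with the same horizon areas. The censorship conditions of Bellor\'{\i}n, Meessen and Ort\'{\i}n turn out to be neither sufficient nor necessary. In the absence of scaling subsets we give a corrected set and prove that it is sufficient.
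\end{abstract}

\tableofcontents

\section{Introduction}

The timelike supersymmetric solutions of $N=2,d=4$ supergravity coupled to vector multiplets are all known \cite{BLS,MO}, and it is easy to write one down with as many centres as one likes. It is much harder to know whether it describes black holes. The metric function may vanish between the centres, or the rotation may be strong enough to produce closed timelike curves (CTCs), and both things have to be excluded at every point of space. Which charges can be assembled, in a given vacuum, into a regular and causal solution? Can such a solution be spoiled by moving its centres or its moduli?

Two answers have been proposed. Bellor\'{\i}n, Meessen and Ort\'{\i}n \cite{BMO} argued that supersymmetry acts as a cosmic censor when it is imposed at the sources as well. For point-like sources their conditions are
\begin{itemize}
\item[\textbf{I}] no centre is a source of NUT charge;
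\item[\textbf{II}] every centre has positive mass;
\item[\textbf{III}] every centre has a regular attractor.
\end{itemize}
They checked that this gives regular solutions in pure supergravity, where one recovers the result of Hartle and Hawking \cite{HH} (see also \cite{CRT}), and in examples with one scalar. For the general case they gave a heuristic argument.

The other answer is the \textit{split attractor flow conjecture} of Denef \cite{Denef,DGR}, formulated in detail by Denef and Moore \cite{DM}: a well-behaved solution exists precisely when a tree of single-centre flows joins the vacuum to the attractors of the constituents. It rests on a physical picture in which the solution is taken apart, or put together, by dragging the moduli along the tree. This picture assumes that the equilibrium equations can be solved all along the way and that no pathology develops meanwhile. The conjecture has been much tested and used \cite{dB,MPS,AP}, and the index formula that it inspired \cite{AP} has been proved for quivers \cite{AB}. As far as we know, the statement about spacetimes has remained open. A different criterion for the absence of CTCs has been conjectured for smooth five-dimensional solutions in Ref.~\cite{ARR}.

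Our goal is to prove that statement, by establishing the two assumptions just mentioned, and to see what it implies for conditions I--III. Following Ref.~\cite{AP}, we call a solution \textit{admissible} if it is regular outside the horizons and has no CTCs there. We will show that
\begin{enumerate}
\item in any theory, an admissible solution is globally hyperbolic and is bounded below by the Majumdar--Papapetrou solution with the same horizon areas (Theorem~\ref{th-bound});
\end{enumerate}
and, under a completeness hypothesis on the scalar manifold, that
\begin{enumerate}
\setcounter{enumi}{1}
\item admissibility is preserved by every continuous deformation that respects I and III (Theorem~\ref{th-deform});
\item an admissible solution exists if and only if a flow tree exists, up to the fusion of scaling subsets of centres (Theorem~\ref{th-tree});
\item if there are no scaling subsets, I and III together with a condition on trees, which takes the place of II, make every solution admissible (Theorem~\ref{th-censor}).
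\end{enumerate}
No symmetry of the solutions and no genericity of the charges is assumed. We do not claim the one-to-one correspondence between trees and components of the solution space that was also proposed in Ref.~\cite{DM}; several trees can belong to one component \cite{ADJM}.

The plan is the following. Section~\ref{sec-setup} describes the solutions, the attractors and the trees. Section~\ref{sec-chron} derives the lower bound from the absence of CTCs. Section~\ref{sec-flow} uses it to carry solutions along the attractor flow and contains the main result. In Section~\ref{sec-toy} we test conditions I--III in a model with one scalar, and we conclude in Section~\ref{sec-concl}. Three computations are left to the Appendix.

\section{Multi-centre BPS solutions of $N=2,d=4$ supergravity}
\label{sec-setup}

We use the conventions of Ref.~\cite{BMO}. The scalars take values in a connected special K\"ahler manifold $\cM$ with positive metric $\mathcal{G}_{ij^*}$. Passing to the universal cover, we take $\cM$ to be simply connected. The canonical section obeys
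\begin{equation}
\label{eq-sg}
\sy{\cV}{\cV^*}=-i\,,\qquad
\fD_{j^*}\fD_i\cV=\mathcal{G}_{ij^*}\cV\,,\qquad
\fD_i\fD_j\cV=iC_{ijk}\mathcal{G}^{kl^*}\fD_{l^*}\cV^*\,,
\end{equation}
and the central charge of a real symplectic vector $q$ is $\cZ(q)=\sy{\cV}{q}$. Our only global hypothesis is
\begin{itemize}
\item[\textbf{(H)}] $\cM$ is geodesically complete and the norm of $C_{ijk}$ is bounded.
\end{itemize}
It holds for all homogeneous spaces, among them the minimally coupled, $t^3$, $STU$ and magic models. It also holds for every cubic model obtained by reducing a five-dimensional theory with a complete scalar manifold. Indeed, the reduction preserves completeness \cite{CHM}, and at each point the cubic can be put in the form $x^3-x|y|^2+P_3(y)$ with $|P_3(y)|\le \frac{2}{3\sqrt3}|y|^3$ \cite{Lin}, which bounds $C_{ijk}$.

\subsection{Attractors}

A \textit{regular attractor} of $q$ is a point of $\cM$ where $\fD_i\cZ(q)=0$ and $\cZ(q)\neq0$. Let us define
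\begin{equation}
W(q)=2\inf_{\cM}|\cZ(q)|^2\,,\qquad \cB=\{q:\ W(q)>0\}\,.
\end{equation}
Regular attractors are known to be local minima of $|\cZ|$ \cite{FGK}. Under (H) they are global minima, as happens in five dimensions within one K\"ahler cone \cite{WZ}.

\begin{lemma}
\label{lem-W}
A vector $q$ has a regular attractor if and only if $q\in\cB$. The attractor is unique and the infimum is attained there. The cone $\cB$ is open, and $W$ is smooth on $\cB$ and continuous on the whole symplectic space.
\end{lemma}

\begin{proof}
For $f=\log|\cZ(q)|^2$, Eqs.~(\ref{eq-sg}) give
\[
\partial_i\partial_{j^*}f=\mathcal{G}_{ij^*}\,,\qquad
\nabla_i\partial_jf=i(\cZ^*/\cZ)\,C_{ijk}\mathcal{G}^{kl^*}\partial_{l^*}f-\partial_if\,\partial_jf\,.
\]
By (H) there is a $\delta>0$ such that the Hessian of $f$ is uniformly positive wherever $|df|\le\delta$.

Consider a downward gradient line on which $f$ is bounded below. By completeness it exists for all times, and $\int|df|^2<\infty$, so it enters the region $|df|<\delta$. From then on $|df|$ decreases exponentially, and the line converges to a non-degenerate local minimum. Hence every $q\in\cB$ has a regular attractor.

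Conversely, let $z$ be a regular attractor and $U$ its basin, which is open. The closure of $U$ is invariant under the flow and $f\ge f(z)$ on it. A point of the closure therefore flows to some local minimum. The basin of that minimum is open and meets $U$, so the minimum is $z$. Thus $U$ is closed, $U=\cM$, and $z$ is the only critical point and the global minimum of $f$.

Openness and smoothness follow from the implicit function theorem. Finally, $W$ is non-negative and upper semicontinuous, so it is also continuous where it vanishes.
\end{proof}

The attractor equations for $\cI\in\cB$ are equivalent to the stabilization equations $\cV/X=\cR+i\cI$. At their solution $\cZ(\cI)=1/(2X^*)$, so that $W(\cI)=1/(2|X|^2)=\sy{\cR}{\cI}$ is the usual Hesse potential.

\subsection{The solutions}

A solution with a list of charges $L=(q_1,\dots,q_\ell)$ at distinct points $x_a\in\RR^3$ is built from
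\begin{equation}
\cI=h+\sum_a\frac{q_a}{r_a}\,,\qquad r_a=|x-x_a|\,,
\end{equation}
on $\Sigma=\RR^3\setminus\{x_a\}$. The scalars sit at the attractor of $\cI(x)$ and, with $W=W(\cI(x))$,
\begin{equation}
\label{eq-metric}
ds^2=W^{-1}(dt+\omega)^2-W\,dx^mdx^m\,,\qquad \nabla\times\omega=2\sy{\cI}{\nabla\cI}\,.
\end{equation}
Norms and differential operators will always be those of flat $\RR^3$. The vacuum is fixed by $h\in\cB$. We do not impose $W(h)=1$, which is only a choice of scale for the coordinates.

Condition III says that $q_a\in\cB$, and \textit{we assume it throughout}. The horizon areas are then $4\pi W(q_a)$. With $\kappa_{ab}=\sy{q_a}{q_b}$ and $r_{ab}=|x_a-x_b|$, condition I consists of Denef's equations \cite{Denef}
\begin{equation}
\label{eq-denef}
N_a\equiv\sy{q_a}{h}+\sum_{b\neq a}\frac{\kappa_{ab}}{r_{ab}}=0\,.
\end{equation}
Their sum is $\sy{q}{h}=0$, where $q=\sum_aq_a$; we write this as $h\in q^\perp$. Condition II says that $M(h,q_a)>0$, where
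\begin{equation}
\label{eq-mass}
M(h,p)=\frac{d}{ds}\sqrt{W(h+sp)}\,\Big|_{s=0}=\frac{\sy{\cR(h)}{p}}{\sqrt{W(h)}}\,.
\end{equation}
This function is linear in $p$, and equals $\pm\sqrt2\,|\cZ(p)|$ when $\sy{p}{h}=0$.

When Eqs.~(\ref{eq-denef}) hold, $\omega$ is a sum of two-centre terms \cite{BD,BW}, which we write as
\begin{equation}
\label{eq-omega}
\omega=2\sum_{a<b}\kappa_{ab}\,\omega_{ab}\,,\qquad
\omega_{ab}=\frac{2\,(x-x_a)\times(x-x_b)}{r_ar_br_{ab}\,(r_a+r_b+r_{ab})}\,.
\end{equation}
The Appendix verifies this, together with
\begin{equation}
\label{eq-omegabound}
\nabla\cdot\omega_{ab}=0\,,\qquad |\omega_{ab}|\le\frac{1}{\max(r_a,r_b)^2}\le\frac{4}{r_{ab}^2}\,.
\end{equation}
Since $\Sigma$ is simply connected, any other choice of $\omega$ amounts to a redefinition of $t$. From now on $\omega$ means the field (\ref{eq-omega}), even when Eqs.~(\ref{eq-denef}) do not hold.

A solution of Eqs.~(\ref{eq-denef}) is \textit{admissible} if $h\in\cB$, if $\cI(x)\in\cB$ for all $x\in\Sigma$, and if the metric on $\RR\times\Sigma$ has no CTCs. This notion does not depend on the choice of $t$.

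\subsection{Flow trees and scaling sets}
\label{sec-trees}

For $h\in q^\perp$ the attractor flow of charge $q$ is the straight line $h+sq$, with $s=1/r$. We define a \textit{formal tree} for $L$ starting at $h$ recursively. If $\ell=1$, it is the ray $h+sq$, $s\ge0$. If $\ell>1$, it consists of
\begin{itemize}
\item a segment from $h$ to $h_1=h+s_1q$, with $s_1\ge0$;
\item a division of $L$ into two non-empty lists whose total charges obey $\sy{q'}{h_1}=\sy{q''}{h_1}=0$;
\item a formal tree starting at $h_1$ for each of the two lists.
\end{itemize}
This is linear algebra, and is the discrete attractor flow of Ref.~\cite{AP}. Segments of zero length allow for vertices of higher valence. A \textit{flow tree} is a formal tree that lies entirely in $\cB$.

These are the trees of Refs.~\cite{Denef,DM}, because the central charges are automatically aligned at the vertices. On a terminal ray $\cZ(q_a)$ never vanishes and $W\to\infty$, so the mass is positive. On any edge $\sqrt W$ is concave, by Eq.~(\ref{eq-lapW}) applied to $\cI=h+x^1q$, so the mass cannot decrease towards the root. Masses add at the vertices. They are therefore all positive, and at each vertex $\cZ(q')$ and $\cZ(q'')$ have the same phase.

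Trees cannot resolve centres that stay in equilibrium arbitrarily deep inside a common throat \cite{DM,dB}. We call a subset $A$ of two or more charges a \textit{scaling set} if there is a sequence of positions and of numbers $s\ge0$ along which, for $a\neq b$ in $A$,
\begin{equation}
\label{eq-scaling}
g_{ab}\equiv s+\frac1{r_{ab}}\to\infty\,,\qquad\text{while}\qquad
\sum_{b\in A,\ b\neq a}\kappa_{ab}\,g_{ab}\ \ \text{stays bounded}.
\end{equation}
This covers both the scaling and the attractor solutions of Ref.~\cite{DP}. A pair is a scaling set only if $\kappa_{ab}=0$. If the charges can be ordered so that $\kappa_{ab}>0$ for all $a<b$, there are no scaling sets at all, since the sum for the first element of $A$ would diverge.

A \textit{fusion} replaces a scaling set whose total charge lies in $\cB$ by that total charge. A \textit{reduction} of $L$ is a list obtained from $L$ by zero or more successive fusions. There are finitely many reductions.

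\section{Relations between chronology and regularity}
\label{sec-chron}

In this section we consider a solution of Eqs.~(\ref{eq-denef}) with $h\in\cB$ and $\cI(\Sigma)\subset\cB$. Then $W\to W(h)$ at infinity and $r_a^2W\to W(q_a)$ at the centres, while $\omega$ is bounded and vanishes at infinity. In particular the metric $W^2dx^mdx^m$ is complete on $\Sigma$, and $|\omega|\le W/2$ outside some compact set $K\subset\Sigma$.

\subsection{A differential inequality}

Let $E=\nabla W$ and $B=\nabla\times\omega$. For any vector $\nu$ with $|\nu|\le1$, the expression
\begin{equation}
Q_\nu(E,B)=|E|^2+|B|^2+2\,\nu\cdot(E\times B)
\end{equation}
is a non-negative quadratic form in the pair $(E,B)$. We need two inequalities, both proved in the Appendix. The first is all that we will use of special geometry:
\begin{equation}
\label{eq-ineq1}
-\Delta W-\nu\cdot(\nabla\times B)\ \ge\ -\frac{Q_\nu(E,B)}{2W}\,.
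\end{equation}
The second is algebraic. Let $\hat\omega=\omega+\nabla u$, $T_{mn}=\partial_m\hat\omega_n$ and $\sigma=\nabla\cdot\hat\omega=\Delta u$. If $|\nu|=1$, or if $|\nu|\le1$ and $\sigma=0$, then
\begin{equation}
\label{eq-ineq2}
|T|^2-|T\nu|^2\ \ge\ \tfrac12\,Q_\nu(T\nu-\sigma\nu,B)\,.
\end{equation}

We apply them with
\[
w=\sqrt{|\hat\omega|^2+\epsilon^2}\,,\qquad \nu=\hat\omega/w\,,\qquad F=W-w\,,
\]
where either $\epsilon=0$ and $w>0$, or $\epsilon>0$ and $u=0$. We have $\nabla w=T\nu$ and
\[
\Delta w=\nu\cdot(\nabla\sigma-\nabla\times B)+\frac{|T|^2-|T\nu|^2}{w}\,.
\]
Since $E=\nabla w+\nabla F$, the two inequalities combine into
\begin{equation}
\label{eq-master}
-\Delta F-\nu\cdot\nabla\sigma\ \ge\
\frac{Q_\nu(\nabla w-\sigma\nu,B)}{2w}-\frac{Q_\nu(\nabla w+\nabla F,B)}{2W}\,.
\end{equation}

\subsection{Consequences of the absence of CTCs}
\label{sec-noctc}

Let us assume that there are no CTCs. We are going to show that $|\omega|<W$. We first find some gauge in which the weak inequality holds, and then flow to the gauge (\ref{eq-omega}).

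\medskip\noindent\textit{Step 1: a causal gauge.}
This step is the usual relation between causality and the Fermat metric \cite{CJS,Harris}. If a smooth loop had $k\equiv\oint\omega/\oint W\,dl>1$, its lift defined by $dt+\omega=kW\,dl$ would be a CTC. Hence $\oint(W\,dl-\omega)\ge0$ on all loops. The infimum $u(x)$ of $\int(W\,dl-\omega)$ over paths from a base point to $x$ is then finite and locally Lipschitz, and
\begin{equation}
\label{eq-gauge}
|\omega+\nabla u|\le W\quad\text{almost everywhere.}
\end{equation}
This property is preserved under uniform limits of $u$, because it is equivalent to $u(y)-u(x)\le\int_x^y(W\,dl-\omega)$ on all segments.

By completeness there is a Lipschitz function $\chi\ge0$, compactly supported in $\Sigma$, with $\chi>|u|$ on $K$ and $|\nabla\chi|\le W/2$. The function $u_0=\max(-\chi,\min(u,\chi))$ has compact support and still satisfies (\ref{eq-gauge}). Mollifying it, we get smooth functions $u_\delta$ with $|\omega+\nabla u_\delta|\le W+\delta$. They converge uniformly to $u_0$ as $\delta\to0$, are supported in a fixed compact set, and are bounded by a fixed constant $c_0$.

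\medskip\noindent\textit{Step 2: a flow of gauges.}
Let $\Omega$ be a ball of large radius $R$ with balls of small radius $\varrho$ around the centres removed. We solve the linear problem
\begin{equation}
\label{eq-heat}
W\partial_\tau u=\Delta u\ \ \text{in }\Omega\,,\qquad u|_{\partial\Omega}=0\,,\qquad u|_{\tau=0}=u_\delta\,.
\end{equation}
Its solution is smooth up to the boundary and obeys $|u|\le c_0$. On a shell $\varrho\le r_a\le r_0$ where the initial data vanish, $|u|$ is bounded by the harmonic function $c_0(\varrho^{-1}-r_a^{-1})/(\varrho^{-1}-r_0^{-1})$. Thus $|\nabla u|=O(\varrho^{-1})$ on the inner spheres, where $W$ is of order $\varrho^{-2}$. In the same way $|\nabla u|=O(R^{-2})$ on the outer sphere. For $\Omega$ large enough, independently of $\delta$ and $\tau$, the function $F=W-|\omega+\nabla u|$ is therefore positive on $\partial\Omega$.

Where $F<0$ we have $w>W$, so $F$ is smooth. Writing $E_\nu=\nu\cdot E$, Eq.~(\ref{eq-heat}) gives $W\partial_\tau F=-\nu\cdot\nabla\sigma+\sigma E_\nu/W$. At a point with $F<0$ and $\nabla F=0$, Eq.~(\ref{eq-master}) becomes, with $Q=Q_\nu(E,B)$,
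\begin{align}
W\partial_\tau F-\Delta F
&\ge\frac{Q-2\sigma E_\nu+\sigma^2}{2w}-\frac{Q}{2W}+\frac{\sigma E_\nu}{W}\nonumber\\
&=\frac{FQ}{2wW}+\frac{1}{2w}\Big(\sigma-\frac{E_\nu F}{W}\Big)^2-\frac{E_\nu^2F^2}{2wW^2}
\ \ge\ \frac{Q+E_\nu^2}{2W^2}\,F\ \ge\ c_1F\,.
\label{eq-parab}
\end{align}
We have used $w>W$ and $w>|F|$. The constant $c_1$ depends only on $W$, $E$ and $B$ on $\Omega$.

Take $c_2>c_1/\min_\Omega W$. At a negative minimum of $e^{-c_2\tau}F$ over $\bar\Omega\times[0,\tau_0]$ with $\tau>0$ we would have $W\partial_\tau F-\Delta F\le c_2WF<c_1F$, contradicting (\ref{eq-parab}). Hence $F\ge-\delta e^{c_2\tau}$.

As $\delta\to0$ the solutions converge uniformly to the one with initial value $u_0$, which therefore satisfies (\ref{eq-gauge}) for every $\tau$. That solution tends uniformly to zero as $\tau\to\infty$. We conclude that $|\omega|\le W$ on $\Omega$, and so on all of $\Sigma$.

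\medskip\noindent\textit{Step 3: strictness.}
Now $F=W-|\omega|\ge0$. Near a zero of $F$ we have $0<w\le W$, and Eq.~(\ref{eq-master}) gives
\[
-\Delta F\ge\frac{Q_\nu(\nabla w,B)-Q_\nu(\nabla w+\nabla F,B)}{2W}\ge-c_3|\nabla F|\,.
\]
By the strong maximum principle the zero set of $F$ is open. It is also closed, and $F>0$ near infinity, so it is empty.

\subsection{The Majumdar--Papapetrou bound}

Let us now assume only that $|\omega|<W$. In view of the behaviour at the ends, $W-|\omega|$ has a positive infimum. Thus $F=W-\sqrt{|\omega|^2+\epsilon^2}$ is smooth and positive for small $\epsilon>0$. Since $W=w+F$, the Cauchy--Schwarz inequality for $Q_\nu$ gives
\[
\frac{Q_\nu(\nabla w+\nabla F,B)}{W}\le\frac{Q_\nu(\nabla w,B)}{w}+\frac{|\nabla F|^2}{F}\,.
\]
Eq.~(\ref{eq-master}) then implies $\Delta F\le|\nabla F|^2/(2F)$, that is,
\begin{equation}
\Delta\sqrt F\le0\,.
\end{equation}
The ratio of $\sqrt F$ to the harmonic function $\sqrt{W(h)-\epsilon}+\sum_a\sqrt{W(q_a)}/r_a$ tends to $1$ at every end of $\Sigma$. By the minimum principle it is at least $1$ everywhere. Letting $\epsilon\to0$ we arrive at
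\begin{equation}
\label{eq-bound}
\boxed{\ \sqrt{W-|\omega|}\ \ge\ \sqrt{W(h)}+\sum_a\frac{\sqrt{W(q_a)}}{r_a}\ }
\end{equation}
The Majumdar--Papapetrou solutions saturate this bound.

It follows that $W-|\omega|\ge cW$ for some $c>0$. On a future-directed causal curve $dt+\omega\ge W\,dl$, and so $dt\ge cW\,dl$. By completeness, such a curve has an endpoint if $t$ stays bounded in either direction. The surfaces of constant $t$ are therefore Cauchy surfaces, which in turn excludes CTCs. We have obtained the following result.

\begin{theorem}
\label{th-bound}
For a solution of conditions I and III with $h\in\cB$ and $\cI(\Sigma)\subset\cB$, the following are equivalent: (i) there are no CTCs; (ii) $|\omega|<W$; (iii) the bound (\ref{eq-bound}) holds; (iv) the surfaces of constant $t$ are Cauchy surfaces.
\end{theorem}

Hypothesis (H) has played no role here. The theorem holds in any theory, provided that the stabilization equations are solved smoothly along $\cI$ up to the limiting directions $h$ and $q_a$. Comparing the $1/r$ terms of (\ref{eq-bound}) at infinity, we also find that admissible solutions obey
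\begin{equation}
\label{eq-massbound}
M(h,q)\ \ge\ \sum_a\sqrt{W(q_a)}\,.
\end{equation}

\section{Attractor flows and BPS black-hole sources}
\label{sec-flow}

\subsection{Deformations, decays and collisions}

We must allow groups of centres to drift infinitely far apart. A \textit{configuration} $Y$ will be a partition of $L$ into \textit{clusters}, with the centres of each cluster placed at distinct points of its own copy of $\RR^3$, up to translations. We set $r_{ab}=\infty$ between different clusters, and call $Y$ \textit{split} if it has more than one. We write $q_A$ for the total charge of a cluster $A$.

We say that $Y_k\to Y$ if the relative positions within each cluster of $Y$ converge and all the other distances tend to infinity. Every sequence whose $r_{ab}$ are bounded away from zero has a convergent subsequence.

For $h\in q^\perp$ we define
\begin{equation}
\Psi(Y,h)=\tfrac12\sum_aN_a^2\,,\qquad
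\mu(Y,h)=\min_{\rm clusters}\ \inf_x\frac{W(\cI)-|\omega|}{\Phi^2}\,,\qquad
\Phi=1+\sum_a\frac1{r_a}\,,
\end{equation}
where $\cI$, $\omega$ and $\Phi$ are built with the centres of one cluster at a time. In this section a \textit{solution at $h$} is a configuration with $\Psi=0$, and it is admissible if all its clusters are. Each cluster of a solution has $\sy{q_A}{h}=0$.

Looking at the ends of $\Sigma$ we see that
\[
\mu\le\mu_0(h)\equiv\min\{W(h),W(q_1),\dots,W(q_\ell)\}\,.
\]
Since $W$ vanishes outside $\cB$, the inequality $\mu>0$ implies both $\cI(\Sigma)\subset\cB$ and $|\omega|<W$. Theorem~\ref{th-bound} then produces a gap:
\begin{equation}
\label{eq-gap}
\mu=\mu_0(h)>0\ \text{ on admissible solutions},\qquad \mu\le0\ \text{ on all other solutions}.
\end{equation}

\begin{lemma}
\label{lem-cont}
The functions $\Psi$ and $\mu$ are continuous in $Y$, $h$ and the charges.
\end{lemma}

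\begin{proof}
This is clear for $\Psi$. The function whose infimum defines $\mu$ is $G=W(\cI/\Phi)-|\omega|/\Phi^2$. The vector $\cI/\Phi$ is a convex combination of $h$ and the $q_a$, and $W$ is uniformly continuous on bounded sets by Lemma~\ref{lem-W}.

Where all $r_a\ge R$, Eq.~(\ref{eq-omegabound}) shows that $G$ is close to $W(h)$ for large $R$, uniformly in the configuration. Within a distance $R$ of a cluster of the limit $Y$, the other clusters make contributions to $\cI$, $\Phi$ and $\omega$ that tend uniformly to zero, again by (\ref{eq-omegabound}). Finally, for one cluster the weights $1/\Phi$ and $1/(r_a\Phi)$ and the field $\omega/\Phi^2$ are jointly continuous in $x$ and the positions, the points $x=x_a$ included. Hence the infima converge.
\end{proof}

The gap (\ref{eq-gap}) and this lemma have an immediate consequence.

\begin{theorem}
\label{th-deform}
Assume (H), and consider the set of all data $(h,q_a,x_a)$, with $h\in\cB$, that satisfy conditions I and III. The admissible solutions form a union of connected components of this set.
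\end{theorem}

The only remaining source of non-compactness is the collision of centres.

\begin{lemma}
\label{lem-coll}
Suppose that $h_k\to h$, that $\Psi(Y_k,h_k)\to0$, and that the smallest distance in $Y_k$ tends to zero. Then $L$ contains a scaling set. If, in addition, $\mu(Y_k,h_k)\ge c>0$, then some reduction shorter than $L$ has an admissible solution at $h$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which every relative position converges or tends to infinity. Let $A$ be a maximal set of centres that approach a common point $x_A$. The internal sums $S_a=\sum_{b\in A,\,b\ne a}\kappa_{ab}/r_{ab}$ are bounded, because $N_a$ and its other terms are. So $A$ is a scaling set, with $s=0$.

The internal terms cancel in $\sum_{a\in A}N_a$. The limiting configuration, with charge $q_A$ at $x_A$, therefore satisfies Eqs.~(\ref{eq-denef}). Away from the centres $\cI_k$ converges to its harmonic function $\cI$. The contribution of the pairs in $A$ to $\omega_k$ is, up to terms that tend to zero,
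\[
\frac{2(x-x_A)}{|x-x_A|^3}\times\sum_{a<b\in A}\kappa_{ab}\frac{x_a-x_b}{r_{ab}}
=\frac{2(x-x_A)}{|x-x_A|^3}\times\sum_{a\in A}S_a\,(x_a-x_A)\ \longrightarrow\ 0\,.
\]
Thus $\omega_k$ converges to the field (\ref{eq-omega}) of the limiting configuration.

If $\mu\ge c$, the limit obeys $W(\cI)-|\omega|\ge c\,\Phi^2$, since $\lim\Phi_k\ge\Phi$. Letting $x\to x_A$ gives $W(q_A)\ge c$. The new list is then a reduction of $L$, and its solution is admissible by (\ref{eq-gap}).
\end{proof}

\subsection{Persistence of the solutions}

We now show that solutions of Eqs.~(\ref{eq-denef}) cannot simply disappear when $h$ is varied. The implicit function theorem is not enough, because the equations may be degenerate. We will minimize $\Psi$ instead, and use the fact that $1/r$ is harmonic.

\begin{lemma}
\label{lem-pers}
Let $h_0\in q^\perp$ and let $J\subset\RR$ be a closed interval, possibly unbounded. Assume that
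\begin{itemize}
\item[(a)] some solution at $h_0$ has $\mu\in J$, and none has $\mu\in\partial J$;
\item[(b)] the distances $r_{ab}$ are bounded away from zero along every sequence with $h_k\to h_0$, $\Psi\to0$ and $\mu\in J$.
\end{itemize}
Then
\begin{itemize}
\item[(i)] there is a solution with $\mu\in J$ at $h_0-sq$ for all small $s>0$;
\item[(ii)] if no solution at $h_0$ with $\mu\in J$ is split, there is a solution with $\mu\in J$ at every $h\in q^\perp$ close to $h_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (b) and Lemma~\ref{lem-cont}, any sequence with $h_k\to h_0$, $\Psi\to0$ and $\mu\in J$ has a subsequence converging to a solution at $h_0$ with $\mu\in J$, whose partition is the same or finer. Hence there is a $\delta>0$ such that, whenever $|h-h_0|\le\delta$, $\Psi(Y,h)\le\delta$ and $\mu(Y,h)\in J$,
\begin{equation}
\label{eq-delta}
r_{ab}\ge\delta\,,\qquad \mu(Y,h)\notin\partial J\,,\qquad \sy{q_A}{h_0}=0\ \text{ for each cluster $A$ of $Y$}.
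\end{equation}
The last property uses that $L$ has finitely many subsets. In case (ii) we may also require that $Y$ is not split.

Fix $h\in q^\perp$ so close to $h_0$ that the solution given by (a) has $\Psi<\delta$ and $\mu\in J$ at $h$. Then $\Psi(\cdot,h)$ attains a minimum $m<\delta$ on the set $\{\mu\in J\}$. We have to show that $m=0$.

\medskip\noindent\textit{There is a minimizer with $N_a$ constant on each cluster.}
Choose a minimizer with as many clusters as possible. Fix its partition, and normalize the positions by $\sum_{a\in A}x_a=0$ in each cluster. The minimizers with this partition form a compact set, since an escape to infinity would produce a minimizer with more clusters. By (\ref{eq-delta}) this set has a compact neighbourhood $U$ on which the centres are distinct and $\mu\in J$. On $\partial U$ we have $\Psi>m$. For small $\epsilon>0$ the function
\[
\Psi_\epsilon=\Psi-\epsilon\sum_a|x_a|^2
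\]
therefore attains its minimum over $U$ at an interior point. There
\begin{equation}
\label{eq-crit}
\frac{\partial\Psi}{\partial x_a}=-\sum_b\kappa_{ab}(N_a-N_b)\frac{x_a-x_b}{r_{ab}^3}=2\epsilon\,x_a\,.
\end{equation}
No Lagrange multiplier appears, because both sides sum to zero over each cluster.

Let $\lambda_a$ be the value of $N_a$ at this point minus its mean over the cluster of $a$. Consider the displacements
\[
x_a(v)=x_a+\lambda_av\,,\qquad v\in\RR^3\,.
\]
Every $1/r_{ab}$ is harmonic in $v$, and hence so is every $N_a$. At $v=0$ the gradient $\nabla_vN_a$ is precisely the sum in (\ref{eq-crit}). Minimality now gives
\[
0\le\Delta_v\Psi_\epsilon=\sum_a|\nabla_vN_a|^2-6\epsilon\sum_a\lambda_a^2
=4\epsilon^2\sum_a|x_a|^2-6\epsilon\sum_a\lambda_a^2\,.
\]
So $\lambda_a\to0$ as $\epsilon\to0$. A subsequence converges to a minimizer $Y$ of $\Psi$ on which $N_a$ takes a single value $N_A$ in each cluster, namely
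\begin{equation}
\label{eq-NA}
|A|\,N_A=\sy{q_A}{h}\,.
\end{equation}
In case (ii) there is one cluster, $q_A=q$, and $N_A=0$. This proves (ii).

\medskip\noindent\textit{Several clusters.}
Put two clusters $A$ and $A'$ of $Y$ in the same space, a large distance $R$ apart. By Lemma~\ref{lem-cont}, $\mu$ stays in $J$. The change in $\Psi$ is $\kappa_{AA'}(N_A-N_{A'})/R+O(R^{-2})$, where $\kappa_{AA'}=\sy{q_A}{q_{A'}}$. Since $Y$ is a minimizer,
\[
\kappa_{AA'}(N_A-N_{A'})\ge0\,.
\]
For $h=h_0-sq$, Eqs.~(\ref{eq-delta}) and (\ref{eq-NA}) give $|A|N_A=-s\sum_{A'}\kappa_{AA'}$. Therefore
\[
2m=\sum_A|A|\,N_A^2=-s\sum_{A<A'}\kappa_{AA'}(N_A-N_{A'})\le0\,,
\]
which proves (i).
\end{proof}

\subsection{Trees and admissible solutions}
\label{sec-main}

Let $\mathcal{S}(L)$ be the set of $h\in\cB\cap q^\perp$ at which some reduction of $L$ has an admissible solution. It has three properties.
\begin{itemize}
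\item[\textbf{P1}] $\mathcal{S}(L)$ is closed in $\cB\cap q^\perp$.
\item[\textbf{P2}] If $h_0\in\mathcal{S}(L)$, then $h_0-sq\in\mathcal{S}(L)$ for small $s>0$.
\item[\textbf{P3}] If $h_0\in\mathcal{S}(L)$ and no reduction has a split admissible solution at $h_0$, then $h_0$ is an interior point of $\mathcal{S}(L)$ in $q^\perp$.
\end{itemize}
To see P1, note that along a sequence $h_k\to h\in\cB$ we may fix the reduction, and that $\mu=\mu_0(h_k)$ is bounded away from zero. Either a subsequence of the solutions converges, or Lemma~\ref{lem-coll} applies. To see P2 and P3, take a shortest reduction with an admissible solution at $h_0$, and apply Lemma~\ref{lem-pers} to it with $J=[\mu_0(h_0)/2,\infty)$. Assumption (a) is the gap (\ref{eq-gap}). Assumption (b) holds because Lemma~\ref{lem-coll} would otherwise give a shorter reduction.

\medskip\noindent\textit{From trees to solutions.}
We show by induction on $\ell$ that $h\in\mathcal{S}(L)$ if $L$ has a flow tree starting at $h$. For $\ell=1$ the tree is itself a regular static solution. For $\ell>1$, let $h_1=h+s_1q$ be the first vertex. By induction each of the two sublists has a reduction with an admissible solution at $h_1$. Together these form a split admissible solution, so $h_1\in\mathcal{S}(L)$. The set of $s\in[0,s_1]$ with $h+sq\in\mathcal{S}(L)$ is closed by P1, and its least element is $0$ by P2.

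\medskip\noindent\textit{From solutions to trees.}
We show by induction on $\ell$ that some reduction of $L$ has a flow tree starting at $h$ if $h\in\mathcal{S}(L)$. The case $\ell=1$ is again trivial. Let $s_*$ be the supremum of those $s$ for which the segment from $h$ to $h+sq$ lies in $\mathcal{S}(L)$. Let $m_0>0$ be the smallest value of $\sqrt W$ on the charges of all the reductions. Applying (\ref{eq-massbound}) to each cluster gives $M(h+sq,q)\ge m_0$, and so
\begin{equation}
\label{eq-growth}
\sqrt{W(h+sq)}\ge\sqrt{W(h)}+m_0s\,,\qquad 0\le s<s_*\,.
\end{equation}
If $s_*$ is finite, it follows that $h+s_*q$ lies in $\cB$, and then in $\mathcal{S}(L)$ by P1.

Suppose that some reduction has a split admissible solution at $h_1=h+s_1q$, for a finite $s_1\le s_*$. Divide that reduction into one cluster and the rest. By induction both lists have reductions with flow trees starting at $h_1$. Joining them to the segment from $h$ to $h_1$ gives the required tree.

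If this never happens, P3 forces $s_*=\infty$. Dividing (\ref{eq-growth}) by $s$ we get $W(q)\ge m_0^2$, so $q\in\cB$. Moreover, some fixed reduction has unsplit solutions for a sequence $s\to\infty$, and for these Eqs.~(\ref{eq-denef}) read
\begin{equation}
\label{eq-deep}
\sum_{b\ne a}\kappa_{ab}\Big(s+\frac1{r_{ab}}\Big)=-\sy{q_a}{h}\,.
\end{equation}
That reduction is thus a single charge or a scaling set. In both cases the list $(q)$ is a reduction of $L$, and the ray $h+sq$ is a flow tree for it.

\medskip
Finally, the clusters of a split admissible solution have $\sy{q_A}{h}=0$ and $M(h,q_A)>0$. Their central charges are aligned, so such solutions occur only on walls of marginal stability (among which we count threshold walls). Since a reduction of a reduction is again a reduction, we can collect what we have proved as follows.

\begin{theorem}
\label{th-tree}
Assume (H). Let $L$ be a list of charges with regular attractors and total charge $q$, and let $h\in\cB\cap q^\perp$. Some reduction of $L$ has an admissible solution at $h$ if and only if some reduction of $L$ has a flow tree starting at $h$. If $h$ is not on a wall of marginal stability, the solution is a single spacetime, globally hyperbolic outside its horizons. In particular, away from such walls:
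\begin{enumerate}
\item If $L$ contains no scaling set, an admissible solution with exactly the charges $q_1,\dots,q_\ell$ exists if and only if a flow tree with exactly these charges exists.
\item Given any charge lattice, there is an admissible solution with total charge $q$ and constituents in the lattice if and only if there is a flow tree of total charge $q$ that ends on regular attractors of lattice charges.
\end{enumerate}
\end{theorem}

\subsection{A replacement for condition II}

Theorem~\ref{th-tree} decides whether \textit{some} solution is admissible. Conditions I--III were meant to guarantee that \textit{every} solution is. For this purpose we replace II by
\begin{itemize}
\item[\textbf{II$'$}] every formal tree for $L$ starting at $h$ lies in $\cB$.
\end{itemize}
By Section~\ref{sec-trees}, this makes the mass of each constituent positive in the vacuum where it splits off. Condition II tests it in the vacuum at infinity.

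Let $L$ contain no scaling set; the same is then true of its sublists. By Lemma~\ref{lem-coll}, assumption (b) of Lemma~\ref{lem-pers} holds for every $J$, and solutions at $h_k\to h$ have a convergent subsequence. By Eq.~(\ref{eq-deep}), unsplit solutions with $\ell>1$ cannot exist at $h+sq$ for arbitrarily large $s$. We draw two conclusions, both by induction on $\ell$ and both trivial for $\ell=1$.

First, \textit{a solution at any $h\in q^\perp$ gives a formal tree starting at $h$.} Use Lemma~\ref{lem-pers}(ii) with $J=\RR$ to continue the solution along $h+sq$. This can stop only at a split solution, and one must be reached at finite $s$. There we apply the induction hypothesis to one cluster and to the rest.

Second, \textit{an inadmissible solution gives a formal tree that does not lie in $\cB$.} As long as $h+sq\in\cB$, use Lemma~\ref{lem-pers}(ii) with $J=(-\infty,\mu_0/2]$. By the gap and Lemma~\ref{lem-cont}, the continued solutions and their limits are inadmissible. At some finite $s$ we reach either a point outside $\cB$ or a split inadmissible solution. In the former case the first conclusion completes the segment to a formal tree. In the latter we apply the induction hypothesis to an inadmissible cluster and the first conclusion to the rest.

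The second conclusion is the censorship statement that we were after.

\begin{theorem}
\label{th-censor}
Assume (H), and let the charges contain no scaling set. Then every solution that satisfies conditions I, II\/$'$ and III is regular and globally hyperbolic outside its horizons, and obeys the bound (\ref{eq-bound}).
\end{theorem}

\section{A model with one complex scalar}
\label{sec-toy}

Let us take the model $\mathcal{F}=-i\cX^0\cX^1$ studied in Ref.~\cite{BMO}. We trade a symplectic vector for the pair of complex numbers
\[
\cI^{\pm}=\tfrac{1}{\sqrt2}\big[(\cI^0\pm\cI^1)\mp i(\cI_0\pm\cI_1)\big]\,,
\]
and introduce the Hermitian form $[p,p']=(p^+)^*p'^+-(p^-)^*p'^-$. Then
\[
\sy{p}{p'}=\im[p,p']\,,\qquad \cB=\{p:\ [p,p]>0\}\,,\qquad W(p)=[p,p]\ \text{ on }\cB\,,
\]
and $M(h,p)$ has the sign of $\re[h,p]$.

\subsection{Two centres: conditions I--III are not sufficient}

Consider
\begin{equation}
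h=(1,0)\,,\qquad q_1=(1+3i,\,3)\,,\qquad q_2=(1-3i,\,-3i)\,.
\end{equation}
Both centres have $W(q_a)=1$ and $M(h,q_a)=1$, so II and III hold. Since $\kappa_{12}=3$ and $\sy{q_1}{h}=-\sy{q_2}{h}=-3$, condition I holds for $r_{12}=1$. Nevertheless, midway between the centres $\cI=(5,\,6-6i)$ and $[\cI,\cI]=-47$. The metric function vanishes outside the horizons and the solution has a naked singularity.

Condition II$'$ does exclude this solution. The only formal tree has its vertex at $h+q=(3,\,3-3i)$, which is outside $\cB$.

\subsection{Three centres: condition II is not necessary}

Consider now
\begin{equation}
h=(97,\,95+10i)\,,\quad q_1=(3+3i,\,4)\,,\quad q_2=(10-3i,\,-10i)\,,\quad q_3=(100,\,-99)\,.
\end{equation}
These four vectors have $W=284$, $2$, $9$ and $199$. The sums $q_1+q_2$ and $q$ have $W=53$ and $3644$.

There is a formal tree in which $q_3$ splits off at $h_1=h+q=(210,0)$, and $q_1$ and $q_2$ separate at $h_2=h_1+630(q_1+q_2)$. The products of the starting point of each edge with its charge are
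\begin{gather*}
[h,q]=20086\,,\qquad [h_1,q_3]=21000\,,\qquad [h_1,q_1+q_2]=2730\,,\\
[h_2,q_1]=15120\,,\qquad [h_2,q_2]=21000\,.
\end{gather*}
They are real and positive, so every edge lies in $\cB$ and this is a flow tree.

The symplectic products are $\kappa_{12}=1$, $\kappa_{23}=1290$ and $\kappa_{31}=300$, so no pair is a scaling set. If the triple were one, the numbers $1/g_{ab}=r_{ab}/(1+sr_{ab})$ would become proportional to these three products. That is impossible, because the former obey the triangle inequality and $1290>300+1$. The products $\sy{q_a}{h}=-331,\,-659,\,990$ do not vanish, so no solution at $h$ is split.

Theorem~\ref{th-tree} therefore gives a regular, globally hyperbolic solution with exactly these three black holes. Yet $\re[h,q_1]=-89$, and the first of them violates condition II.

\section{Conclusions}
\label{sec-concl}

We have seen that a supersymmetric multi-black-hole solution without CTCs stays a definite distance away from both singularities and causality violation, as expressed by Eq.~(\ref{eq-bound}). Because of this gap, admissibility cannot be lost gradually. Because $1/r$ is harmonic, solutions of the equilibrium equations cannot be lost either, except through a decay or a collision. These two facts turn the adiabatic picture of Refs.~\cite{Denef,DM} into a proof. They also show how the proposal of Ref.~\cite{BMO} has to be amended: the masses that must be positive are those along the flow tree.

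Several cases lie outside our results. We have required every centre to have a horizon of finite area, which excludes small black holes and the centres of smooth five-dimensional geometries. Hypothesis (H) excludes moduli spaces with boundaries at finite distance, such as conifold points, although Theorem~\ref{th-bound} still applies to them. When scaling sets are present, Theorem~\ref{th-tree} does not say which of them can be resolved into separate centres. Finally, we have not addressed the second part of the conjecture of Ref.~\cite{DM}, the finiteness of the number of trees with a given total charge.

\appendix
\section{Proofs of the auxiliary formulae}

\subsection{The inequality (\ref{eq-ineq1})}

At each point of $\cM$ the complex span of $\cV$ and the $\fD_i\cV$ is Lagrangian. It contains $\cX=\cV/X=\cR+i\cI$ and the derivatives $\partial_m\cX$. Because $\sy{U}{U'}=0$ on this span, the Hermitian form $(U,U')=\frac1{2i}\sy{U^*}{U'}$ can be written there as
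\begin{equation}
(U,U')=\sy{\re U}{\im U'}-i\,\sy{\im U}{\im U'}\,.
\end{equation}
We have $(\cX,\cX)=W$. The orthogonal complement of $\cX$ is spanned by the $\fD_i\cV$, and the form is negative definite on it: $(\fD_j\cV,\fD_i\cV)=-\frac12\mathcal{G}_{ij^*}$. It follows that $E=2\sy{\cR}{\nabla\cI}$, that $2(\cX,\partial_m\cX)=E_m-iB_m$, and that
\begin{equation}
(\partial_m\cX,\partial_n\cX)=\frac{(E_m+iB_m)(E_n-iB_n)}{4W}-P_{mn}\,,
\end{equation}
with $P$ a non-negative Hermitian matrix. Using $\Delta\cI=0$ we obtain
\begin{align}
\Delta W&=2\sy{\partial_m\cR}{\partial_m\cI}=\frac{|E|^2+|B|^2}{2W}-2\operatorname{tr}P\,,
\label{eq-lapW}\\
(\nabla\times B)_p&=2\epsilon_{pmn}\sy{\partial_m\cI}{\partial_n\cI}=\frac{(E\times B)_p}{W}+2\epsilon_{pmn}\im P_{mn}\,.
\end{align}
Choose the third axis along $\nu$. The left side of (\ref{eq-ineq1}) minus the right side is then $2(\operatorname{tr}P-2|\nu|\im P_{12})$. This is non-negative because $2|P_{12}|\le P_{11}+P_{22}$.

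\subsection{The inequality (\ref{eq-ineq2})}

Here $|T|^2=T_{mn}T_{mn}$, $(T\nu)_m=T_{mn}\nu_n$, $B_p=\epsilon_{pmn}T_{mn}$ and $\sigma=\operatorname{tr}T$. For $\nu=(0,0,1)$,
\begin{align*}
|T|^2-|T\nu|^2&=T_{31}^2+T_{32}^2+T_{11}^2+T_{22}^2+T_{12}^2+T_{21}^2\,,\\
Q_\nu(T\nu-\sigma\nu,B)&=T_{31}^2+T_{32}^2+(T_{11}+T_{22})^2+(T_{12}-T_{21})^2\,,
\end{align*}
which proves the case $|\nu|=1$. If $\sigma=0$ and the direction of $\nu$ is fixed, both sides of (\ref{eq-ineq2}) are affine functions of $|\nu|^2$. The inequality holds at $|\nu|=1$. At $\nu=0$ it reads $|T|^2\ge|B|^2/2$, which is true because $|B|^2/2$ is the squared norm of the antisymmetric part of $T$. It therefore holds in between.

\subsection{The 1-form $\omega$}

Using Eqs.~(\ref{eq-denef}) to eliminate $h$, the equation for $\omega$ in (\ref{eq-metric}) is satisfied by (\ref{eq-omega}) if
\begin{equation}
\label{eq-pair}
\nabla\times\omega_{ab}=\frac1{r_a}\nabla\frac1{r_b}-\frac1{r_b}\nabla\frac1{r_a}+\frac1{r_{ab}}\nabla\Big(\frac1{r_a}-\frac1{r_b}\Big)\,.
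\end{equation}
Introduce the spheroidal coordinates $\xi=(r_a+r_b)/r_{ab}$ and $\eta=(r_a-r_b)/r_{ab}$, and the azimuth $\phi$ about the axis from $x_a$ to $x_b$. As a 1-form,
\[
\omega_{ab}=\frac{2(\xi-1)(1-\eta^2)}{r_{ab}(\xi^2-\eta^2)}\,d\phi\,,
\]
which is divergence-free. Both sides of (\ref{eq-pair}) are equal to
\[
\frac{8\eta(\xi-1)\,d\xi+4(2\xi-\xi^2-\eta^2)\,d\eta}{r_{ab}^2(\xi^2-\eta^2)^2}\,.
\]
The bounds in (\ref{eq-omegabound}) follow from $|(x-x_a)\times(x-x_b)|\le r_{ab}\min(r_a,r_b)$ and from $r_a+r_b+r_{ab}\ge2\max(r_a,r_b)\ge r_{ab}$.

\begin{thebibliography}{99}

\bibitem{BLS} K.~Behrndt, D.~L\"ust and W.~A.~Sabra, \textit{Stationary solutions of $N=2$ supergravity}, hep-th/9705169.

\bibitem{MO} P.~Meessen and T.~Ort\'{\i}n, \textit{The supersymmetric configurations of $N=2$, $d=4$ supergravity coupled to vector supermultiplets}, hep-th/0603099.

\bibitem{BMO} J.~Bellor\'{\i}n, P.~Meessen and T.~Ort\'{\i}n, \textit{Supersymmetry, attractors and cosmic censorship}, hep-th/0606201.

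\bibitem{HH} J.~B.~Hartle and S.~W.~Hawking, \textit{Solutions of the Einstein--Maxwell equations with many black holes}, Commun.\ Math.\ Phys.\ \textbf{26} (1972) 87.

\bibitem{CRT} P.~T.~Chru\'sciel, H.~S.~Reall and P.~Tod, \textit{On Israel--Wilson--Perj\'es black holes}, gr-qc/0512116.

\bibitem{Denef} F.~Denef, \textit{Supergravity flows and D-brane stability}, hep-th/0005049.

\bibitem{DGR} F.~Denef, B.~Greene and M.~Raugas, \textit{Split attractor flows and the spectrum of BPS D-branes on the quintic}, hep-th/0101135.

\bibitem{DM} F.~Denef and G.~W.~Moore, \textit{Split states, entropy enigmas, holes and halos}, hep-th/0702146.

\bibitem{dB} J.~de Boer, S.~El-Showk, I.~Messamah and D.~Van den Bleeken, \textit{Quantizing $N=2$ multicenter solutions}, arXiv:0807.4556.

\bibitem{MPS} J.~Manschot, B.~Pioline and A.~Sen, \textit{A fixed point formula for the index of multi-centered $N=2$ black holes}, arXiv:1103.1887.

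\bibitem{AP} S.~Alexandrov and B.~Pioline, \textit{Attractor flow trees, BPS indices and quivers}, arXiv:1804.06928.

\bibitem{AB} H.~Arg\"uz and P.~Bousseau, \textit{The flow tree formula for Donaldson--Thomas invariants of quivers with potentials}, arXiv:2102.11200.

\bibitem{ARR} J.~\'Avila, P.~F.~Ram\'{\i}rez and A.~Ruip\'erez, \textit{One thousand and one bubbles}, arXiv:1709.03985.

\bibitem{ADJM} E.~Andriyash, F.~Denef, D.~L.~Jafferis and G.~W.~Moore, \textit{Bound state transformation walls}, arXiv:1008.3555.

\bibitem{CHM} V.~Cort\'es, X.~Han and T.~Mohaupt, \textit{Completeness in supergravity constructions}, arXiv:1101.5103.

\bibitem{Lin} D.~Lindemann, \textit{Properties of the moduli set of complete connected projective special real manifolds}, arXiv:1907.06791.

\bibitem{FGK} S.~Ferrara, G.~W.~Gibbons and R.~Kallosh, \textit{Black holes and critical points in moduli space}, hep-th/9702103.

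\bibitem{WZ} M.~Wijnholt and S.~Zhukov, \textit{On the uniqueness of black hole attractors}, hep-th/9912002.

\bibitem{BD} B.~Bates and F.~Denef, \textit{Exact solutions for supersymmetric stationary black hole composites}, hep-th/0304094.

\bibitem{BW} I.~Bena and N.~P.~Warner, \textit{Black holes, black rings and their microstates}, hep-th/0701216.

\bibitem{CJS} E.~Caponio, M.~A.~Javaloyes and M.~S\'anchez, \textit{On the interplay between Lorentzian causality and Finsler metrics of Randers type}, arXiv:0903.3501.

\bibitem{Harris} S.~G.~Harris, \textit{Static- and stationary-complete spacetimes: algebraic and causal structures}, arXiv:1412.7742.

\end{thebibliography}

\end{document}
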